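\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\den}[1]{\langle #1\rangle}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Span}{\mathit{Span}}
\newcommand{\Clique}{\mathit{Clique}}
\newcommand{\All}{\mathit{All}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\sy}[1]{\mathtt{#1}}

\title{First-Order Invariants That Indexed Predicates Cannot Replace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Predicate abstraction with indexed predicates constructs universally quantified invariants. When it fails, the usual remedy is to add auxiliary state. We prove that this remedy is incomplete, even for systems that have a first-order inductive invariant closed under the removal of processes. We give such a system that has no universal invariant over any auxiliary predicates, counters or stratified functions, however these are updated. The underlying result is that the {\L}o\'s--Tarski theorem fails on finite structures even when arbitrary relations may be added: there is a first-order property, closed under substructures, that is not the projection of a universal one. This gives negative answers to the questions of Rosen and Weinstein on whether Datalog, or existential infinitary logic, captures the first-order properties closed under extensions.
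\end{abstract}

\section{Introduction}

Lahiri and Bryant \cite{LB} developed predicate abstraction with \emph{indexed predicates} as a way to verify systems with any number of processes. The user supplies predicates with free index variables, and the tool combines them into a universally quantified invariant. They proved that the method finds an induction proof whenever one can be built from the given predicates. A failure on a correct system therefore calls for more predicates, more index variables, or more state. Their analysis of German's cache protocol shows the last two options: one proof uses two indices, while another uses one index and an auxiliary variable.

This leaves the question of whether such repairs can always be made. There is one evident obstacle. A universal formula stays true when processes are removed, and so a universal invariant proves that the system is safe even if processes may vanish at any time. Karbyshev et al.\ \cite{KBIRS} use this observation to prove that some systems have no universal invariant.

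Suppose this obstacle is absent in the strongest sense: the system has a first-order inductive invariant that is itself \emph{hereditary}, that is, preserved when processes are removed. If the invariant is hereditary on infinite structures too, the {\L}o\'s--Tarski theorem rewrites it as a universal sentence. The instances of a parameterized system are finite, however, and on finite structures that theorem fails \cite{Tait}. In all the counterexamples known to us, auxiliary predicates repair the failure. They record, for example, on which side of a missing link each process lies. One might therefore expect indexed predicates and auxiliary state together to replace any hereditary first-order invariant.

In this paper we show that they cannot. We construct a system with predicate-valued state, universal initial conditions and quantifier-free updates that has a hereditary first-order inductive invariant, but no universal one over any auxiliary state of the following kinds (Theorem~\ref{thm:system}):
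\begin{itemize}
\item predicates of any arity, and variables that name a process;
\item integer-valued functions of processes, compared using order and constant offsets;
\item new sorts, with any stratified family of functions between sorts.
\end{itemize}
The number of index variables is unrestricted, and the auxiliary state may be updated by any rule, even a nondeterministic or uncomputable one. The logical core is a hereditary first-order class of finite structures that no universal sentence defines with the help of such symbols (Theorem~\ref{thm:main}). As a consequence we answer two questions raised by Rosen and Weinstein \cite{RW} in 1995 (Corollaries~\ref{cor:datalog} and~\ref{cor:infinitary}).

The key idea is a way of making an unbounded clique first-order visible without making it visible to local labels. Our structures carry a notion of distance under which any spanning clique is determined by two elements: one of its own, and the \emph{nearest element outside it}. A first-order sentence can quantify over this pair in whatever substructure it is evaluated. Auxiliary state cannot record the pair in advance, since which element is nearest depends on the whole clique. We make this precise by building Ramsey graphs that have such a distance.

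The result is sharp in two respects. It fails if auxiliary functions from processes to processes are allowed, and it fails for invariants with fewer quantifier alternations than our $\forall^*\exists^*\forall^*$ (Proposition~\ref{prop:sharp}). It concerns systems that treat process identifiers as abstract or ordered values. It does not cover invariants that do arithmetic on identifiers or quantify over integers, both of which the logic of \cite{LB} permits.

\subsection{Related Work}

Universally quantified invariants are also the target of the methods of Flanagan and Qadeer \cite{FQ} and of Pnueli, Ruah and Zuck \cite{PRZ}. Hoenicke, Majumdar and Podelski \cite{HMP} study the hierarchy obtained by increasing the number of indices without adding state. Padon et al.\ \cite{PISKS} give conditions under which the existence of a universal invariant is decidable. Adding relations in order to remove quantifier alternation is central to the verification of Paxos in effectively propositional logic with stratified functions \cite{PLSS}. Our auxiliary vocabularies include those of that logic. Classical completeness theorems for auxiliary variables, such as \cite{AL}, place no restriction on the form of the invariant and so do not apply.

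Tait \cite{Tait} showed that the {\L}o\'s--Tarski theorem fails in the finite; see also \cite{Gurevich}. His device, a linear order with a partial successor relation, is used throughout this paper. Rosen and Weinstein \cite{RW} asked whether a weaker theorem survives. Is every first-order class closed under extensions definable in Datalog with inequality and negated input relations, or at least in existential infinitary logic with finitely many variables? Dawar and Sankaran \cite{DS} answered a third question of theirs by showing that no fixed number of quantifier alternations suffices for these classes. Their examples are all definable in Datalog with negated inputs. To our knowledge the first two questions have remained open.

Ramsey theory has been applied to second-order sentences with a one-sided first-order part by Rosen \cite{Rosen}, and to quantifier-free updates by Zeume \cite{Zeume}. Our graphs come from the partite construction of Ne\v{s}et\v{r}il and R\"odl \cite{NR89}. Iterating that construction to control how copies intersect is also a known technique \cite{NR87,RR}. We include proofs of the two lemmas of this kind that we need. What is new is the distance on these graphs, and its use to make the absence of a clique first-order definable in every substructure.

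\section{Notation}

We write $[n]$ for $\{1,\dots,n\}$. Structures are finite and nonempty, and substructures are induced. A class is \emph{hereditary} if it is closed under substructures.

Let $<$ and $S$ be binary predicates and $F$ and $L$ unary ones. Write $x\sim y$ when neither $x<y$ nor $y<x$. The \emph{order axioms} are the following universal statements.
\begin{enumerate}
\item The relation $<$ is irreflexive and transitive, and $\sim$ is transitive. Thus $<$ linearly orders the classes of $\sim$, which we call \emph{columns}.
\item The predicates $F$, $L$ and $S$ are invariant under $\sim$ in each argument.
\item If $F(x)$, no element is below $x$. If $L(x)$, no element is above $x$. If $S(x,y)$, then $x<y$ and no element lies strictly between them.
\end{enumerate}
The axioms do not require any of $F$, $L$, $S$ to hold anywhere. A \emph{chain} is a sequence $x_1,\dots,x_m$, with $m\ge1$, such that $S(x_j,x_{j+1})$ for all $j<m$ and $L(x_m)$. A \emph{path} is a chain with $F(x_1)$. Under the order axioms, a path has exactly one element in each column.

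For definable sets $X$ and $Y$, let $\Reach(X,Y)$ be the formula
\[
\exists x\in X\cap Y\;\;\forall y\in Y\;\bigl(y<x\ \lor\ L(y)\ \lor\ \exists z\in Y\ S(y,z)\bigr),
\]
and let $\Span(Y)$ be $\Reach(F,Y)$. We write $\All$ for the whole domain.

\begin{proposition}\label{prop:reach}
Under the order axioms, $\Reach(X,Y)$ holds if and only if $Y$ contains a chain that starts in $X$. In particular, $\Span(Y)$ holds if and only if $Y$ contains a path.
\end{proposition}

\begin{proof}
Given the formula, start at $x$ and follow $S$ inside $Y$. The columns increase, so we reach an element satisfying $L$. Conversely, a chain $x_1,\dots,x_m$ in $Y$ meets every column from that of $x_1$ onward. Any $y$ not below $x_1$ therefore satisfies $y\sim x_j$ for some $j$, and so $L(y)$ or $S(y,x_{j+1})$.
\end{proof}

As a running example, consider the class of models of the order axioms that have no path. It is hereditary, and it is first-order by Proposition~\ref{prop:reach}. It is not universal, since a structure consisting of a long path is outside the class while all its proper substructures are inside. This is essentially Tait's example.

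\section{System Model}

A system has a finite set $\mathcal V$ of predicate symbols, which may have arity zero. A \emph{state} is a finite structure over $\mathcal V$, and its elements are the \emph{processes}. The initial states are the models of a universal sentence. There are finitely many commands. Each takes a process $i$ as input, tests a quantifier-free guard, and simultaneously updates some predicates by quantifier-free lambda expressions, as in \cite{LB}. A Boolean state symbol $\sy{err}$ signals failure.

An \emph{inductive invariant} is a class of states that contains the initial states, is closed under the commands, and contains no state in which $\sy{err}$ holds. One invariant serves for all numbers of processes.

\subsection{Auxiliary State}

An \emph{auxiliary vocabulary} consists of finitely many new sorts, each with at least one constant, and finitely many predicate and function symbols. Arguments have the process sort or a new sort. The result of a function has the process sort, a new sort, or the sort of integers. We require \emph{stratification}: the sorts can be ranked so that the result sort of each function lies strictly above all its argument sorts. Constants of every sort are allowed. Stratification ensures that only finitely many terms can be built from a given finite set of variables.

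An \emph{indexed predicate} is a predicate symbol applied to terms, an equality between terms, or a comparison $t\le t'+c$. In a comparison, $c$ is an integer and each of $t,t'$ is $0$ or an application of an integer-valued function. An \emph{indexed sentence} has the form $\theta=\forall x_1\dots x_q\,\psi$, where $\psi$ is a Boolean combination of indexed predicates and no $x_j$ has the integer sort. It denotes the class
\[
\den{\theta}\;=\;\{\,s \mid \text{some interpretation of the auxiliary vocabulary over $s$ satisfies }\theta\,\}.
\]
We say that $\theta$ has \emph{width} $k$, for $k\ge4$, if $k$ bounds three quantities: the number $q$, the arities of all symbols, and the number of distinct variables in any term built from process variables. Every indexed sentence has some finite width.

In the running example, one auxiliary predicate $R$ suffices. A structure has no path exactly when some $R$ satisfies
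\[
\forall x,y:\ \bigl(F(x)\Rightarrow R(x)\bigr)\land\bigl(R(x)\land S(x,y)\Rightarrow R(y)\bigr)\land\bigl(R(x)\Rightarrow\neg L(x)\bigr).
\]

\begin{definition}
An \emph{indexed proof} for a system is an indexed sentence $\theta$ such that $\den\theta$ is an inductive invariant.
\end{definition}

\begin{proposition}\label{prop:project}
Extend a system with auxiliary state, initialized and updated by arbitrary rules that never block an initial state or a step of the original system. If an indexed sentence $\theta$ is an inductive invariant of the extended system, then $\theta$ is an indexed proof for the original one.
\end{proposition}

This holds because every initial state, and every step from a state in $\den\theta$, lifts to the extended system. In particular, a successful run of indexed predicate abstraction on the extended system yields an indexed proof, since the formula it computes is inductive.

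\section{A Hereditary First-Order Property}

Let $\sigma$ consist of $<,S,F,L$, a binary predicate $E$, and a predicate of arity four, written $(u,x)\preceq(v,w)$. Write $x\approx y$ for $x=y\lor E(x,y)$. A set is a \emph{clique} if $x\approx y$ for all its elements $x,y$, and $\Clique(X)$ is the formula saying so. A \emph{clique path} is a path whose elements form a clique.

The \emph{basic axioms} are the order axioms together with the following.
\begin{enumerate}
\item $E$ is symmetric and never relates two elements of the same column.
\item $\preceq$ is a total preorder on ordered pairs. We write $\prec$ for its strict part.
\item If $u\approx x$, then $(u,x)\preceq(v,w)$ for all $v,w$. If $(v,w)\preceq(u,u)$, then $v\approx w$.
\end{enumerate}
All of these are universal. They let us read $\preceq$ as a comparison of distances, not necessarily symmetric, in which the pairs $u\approx x$ are exactly those at least distance. Define
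\begin{equation}\label{eq:Z}
Z(v,w)\;=\;\{\,x \mid v\approx x\ \text{ and }\ (x,w)\preceq(v,w)\,\}.
\end{equation}
The \emph{narrowing axiom} says that, if this set contains a path, its elements are closer to one another than $v$ is to $w$:
\begin{equation}\label{eq:narrow}
\forall v,w:\quad v\not\approx w\ \land\ \Span(Z(v,w))\ \Rightarrow\ \forall u,x\in Z(v,w):\ (u,x)\prec(v,w).
\end{equation}

\begin{definition}
$\Hc$ is the class of $\sigma$-structures that satisfy the basic axioms and the narrowing axiom, and that have no clique path.
\end{definition}

\begin{proposition}\label{prop:hered}
$\Hc$ is hereditary.
\end{proposition}

\begin{proof}
The basic axioms and the absence of a clique path pass to substructures. The set $Z(v,w)$ of a substructure is contained in the set $Z(v,w)$ of the whole structure. If the smaller set contains a path, then so does the larger. The conclusion of (\ref{eq:narrow}) then holds for the larger set, and hence for the smaller.
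\end{proof}

The definition of $\Hc$ quantifies over cliques of unbounded size. The next lemma removes this quantifier.

\begin{lemma}\label{lem:isolate}
Suppose a structure satisfies the basic axioms and the narrowing axiom, and let $T$ be a clique path in it. Then either $T$ is the whole domain or $T=Z(v,w)$ for some $v,w$.
\end{lemma}

\begin{proof}
Assume $T$ is not the whole domain. For each $x\notin T$, let $D(x)$ be a $\preceq$-greatest pair among the pairs $(u,x)$ with $u\in T$. Choose $w\notin T$ for which $D(w)$ is least, and write $D(w)=(v,w)$.

The path $T$ has an element $u$ in the column of $w$. Then $u\not\approx w$, and since $(u,w)\preceq(v,w)$ we have $v\not\approx w$. Every $u\in T$ satisfies $v\approx u$ and $(u,w)\preceq(v,w)$, so $T\subseteq Z(v,w)$. Hence (\ref{eq:narrow}) applies, and it gives $(u,x)\prec(v,w)$ for all $u\in T$ and $x\in Z(v,w)$. If some $x\in Z(v,w)$ were outside $T$, we would have $D(x)\prec D(w)$, contrary to the choice of $w$.
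\end{proof}

\begin{theorem}\label{thm:fo}
$\Hc$ is defined by a first-order sentence $\varphi$ with prefix $\forall^*\exists^*\forall^*$.
\end{theorem}

\begin{proof}
Let $\varphi$ be the conjunction of the basic axioms, the narrowing axiom, and
\[
\neg\bigl(\Span(\All)\land\Clique(\All)\bigr)\ \land\ \forall v,w\;\neg\bigl(\Span(Z(v,w))\land\Clique(Z(v,w))\bigr).
\]
A clique that satisfies $\Span$ contains a clique path, so every member of $\Hc$ satisfies $\varphi$. By Lemma~\ref{lem:isolate}, a model of $\varphi$ has no clique path. The formula $\Span$ has prefix $\exists\forall\exists$ and occurs only negatively. The only other existential quantifiers come from the negations of $\Clique$. This gives the stated prefix.
\end{proof}

\section{Ramsey Graphs with a Distance}

We now construct members of $\Hc$ in which every labeling is uniform on some collection of cliques that are almost paths.

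Graphs are finite, undirected and without loops, and $x\approx y$ means that $x$ and $y$ are equal or adjacent. A graph \emph{over} a graph $H$ is a graph with a homomorphism to $H$, called the projection. A \emph{copy} of $G$ in $G'$ is an induced subgraph of $G'$ that is isomorphic to $G$ by a map respecting the projections. We fix one such isomorphism for each copy. If $e$ is a clique of $H$, an \emph{$e$-clique} is a clique that projects bijectively onto $e$. A graph over $[n]$ is a graph over the complete graph on $[n]$, and the preimages of $1,\dots,n$ are its columns.

We use the Hales--Jewett theorem \cite{HJ}. Let $\Sigma$ be a finite nonempty set. A \emph{line} in $\Sigma^N$ is given by a word over $\Sigma\cup\{*\}$ with at least one $*$, and consists of the words obtained by replacing every $*$ by the same letter. The theorem says that for each $c$ there is an $N$ such that every $c$-coloring of $\Sigma^N$ is constant on some line.

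\subsection{Amalgamation}

\begin{lemma}\label{lem:partite}
Let $G$ be a graph over $H$, let $e$ be a clique of $H$, and let $c\ge1$. There is a graph $G'$ over $H$ with a family of copies of $G$ such that:
\begin{enumerate}
\item every vertex and edge of $G'$ lies in one of the copies;
\item distinct copies share only vertices over $e$;
\item every $c$-coloring of the $e$-cliques of $G'$ is constant on the $e$-cliques of some copy.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $e$-cliques of $G$. If it is empty, take $G'=G$. Otherwise take $N$ from the Hales--Jewett theorem. For $j\in e$, let $V_j$ be the set of vertices of $G$ over $j$. Let $W$ be the graph whose vertices over $j$ are the sequences in $V_j^N$, two sequences being adjacent when they are adjacent in every coordinate.

For each line, map $v\in V_j$ to the following sequence. At a starred coordinate it has $v$. At a coordinate with letter $a\in\Sigma$, it has the vertex of $a$ over $j$. Since the letters are cliques, this map embeds the part of $G$ over $e$ as an induced subgraph of $W$. Extend the image to a copy of $G$ using fresh vertices, and let $G'$ be the union of these graphs over all lines.

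Properties (1) and (2) are immediate. Each copy is induced in $G'$, because an edge of another copy between two of its vertices is an edge of $W$. Each word in $\Sigma^N$ determines an $e$-clique of $G'$, by taking for each $j\in e$ the sequence of its vertices over $j$. The $e$-cliques of the copy for a line are those determined by the words on that line. This gives (3).
\end{proof}

These copies may have large intersections. A second round of the construction reduces the intersections to cliques.

\begin{lemma}\label{lem:clean}
Let $P$ be a graph over $[n]$, let $K\subseteq[n]$, and let $c\ge1$. There is a graph $P'$ over $[n]$ with a family of copies of $P$, called \emph{blocks}, such that:
\begin{enumerate}
\item[(a)] every vertex and edge lies in a block;
\item[(b)] the intersection of two distinct blocks is a clique, possibly empty, whose vertices are all over $K$;
\item[(c)] if each two of the vertices $x,y,z$ share a block, and $x\not\approx y$, then all three share a block;
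\item[(d)] every $c$-coloring of the $K$-cliques is constant on the $K$-cliques of some block.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:partite} to $P$ and $K$, obtaining a graph $H$ with a family $\mathcal C$ of copies of $P$. Let $G_0$ be the disjoint union of the members of $\mathcal C$, regarded as a graph over $H$. These disjoint pieces are its blocks. Let $e_1,\dots,e_m$ be the $K$-cliques of $H$. Obtain $G_t$ from $G_{t-1}$ by Lemma~\ref{lem:partite} with the clique $e_t$. The blocks of $G_t$ are the blocks of all the copies of $G_{t-1}$ provided by the lemma. Let $P'=G_m$, viewed over $[n]$ through $H$.

Each block projects isomorphically onto an induced subgraph of $H$. Since $e_t$ is a clique of $H$, we have:
\begin{equation}\label{eq:star}
\text{if $x$ and $y$ share a block and both lie over $e_t$, then $x\approx y$.}
\end{equation}
We prove (a), (b) and (c) for $G_t$ by induction on $t$. They are clear for $G_0$, and (a) is clearly preserved.

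For (b), two blocks of the same copy of $G_{t-1}$ are covered by the induction hypothesis. Blocks of different copies meet only over $e_t$. Their intersection thus lies over $K$, and it is a clique by (\ref{eq:star}).

For (c), let $\Pi$ be a copy of $G_{t-1}$ with a block containing $x$ and $y$. If $z\notin\Pi$, then each of $x$ and $y$ also lies in another copy, and so both lie over $e_t$. This contradicts (\ref{eq:star}). Hence $z\in\Pi$. Next, suppose the block shared by $x$ and $z$ belongs to a copy other than $\Pi$. Then $x$ and $z$ both lie over $e_t$, so $x\approx z$ by (\ref{eq:star}). As $\Pi$ is induced, (a) shows that they share a block of $\Pi$ as well. The same holds for $y$ and $z$. The induction hypothesis, applied in $\Pi$, now gives (c).

For (d), take a coloring of the $K$-cliques of $G_m$. Choose a copy of $G_{m-1}$ in which all $e_m$-cliques have one color, within it a copy of $G_{m-2}$ in which all $e_{m-1}$-cliques have one color, and so on. We arrive at a copy of $G_0$ in which the color of a $K$-clique depends only on its projection to $H$. This defines a coloring of the $K$-cliques of $H$, with arbitrary colors for those that are not projections. That coloring is constant on some member of $\mathcal C$. The corresponding block of our copy of $G_0$ is as required.
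\end{proof}

\subsection{The Distance}

Fix $1\le r<n$ and $c\ge1$. Let $P_0$ be the disjoint union of $n$ cliques $T_1,\dots,T_n$, where $T_\tau$ has one vertex in every column except column $\tau$. List the $r$-element subsets of $[n]$ as $K_1,\dots,K_m$. Obtain $P_i$ from $P_{i-1}$ by Lemma~\ref{lem:clean} with $K=K_i$.

Call a vertex of $P_i$ \emph{private} if it is not over $K_i$. By (a) and (b), a private vertex lies in exactly one block, and this block contains all its neighbors.

Define $d_0(x,y)=0$ if $x\approx y$, and $d_0(x,y)=1$ otherwise. For $i\ge1$, define $d_i$ on $P_i$ by
\begin{equation}\label{eq:d}
d_i(x,y)=\begin{cases}
d_{i-1}(x,y), & \text{computed in a block containing $x$ and $y$, if there is one,}\\
2i, & \text{if there is none and $x$ is not private,}\\
2i+1, & \text{if there is none and $x$ is private.}
\end{cases}
\end{equation}
By induction, $d_i$ is well defined, it is at most $2i+1$, and it is $0$ exactly on the pairs $x\approx y$. Indeed, if $x$ and $y$ share two blocks, then $x\approx y$ by (b), and both blocks give the value $0$. Note that $x$ and $y$ share a block if and only if $d_i(x,y)\le 2i-1$.

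\begin{lemma}\label{lem:distance}
The graph $P_i$ has no clique meeting every column. Moreover, let $v\not\approx w$, and suppose that the set
\[
Z=\{\,x\mid v\approx x\ \text{ and }\ d_i(x,w)\le d_i(v,w)\,\}
\]
meets every column. Then $d_i(u,x)<d_i(v,w)$ for all $u,x\in Z$.
\end{lemma}

\begin{proof}
We use induction on $i$. In $P_0$, every clique and every set $Z$ lies inside some $T_\tau$, and so misses a column.

Let $i\ge1$. A clique meeting every column would contain a private vertex and hence lie in one block, contrary to the induction hypothesis. For the second claim there are three cases.
\begin{enumerate}
\item \emph{The vertices $v$ and $w$ share a block $Q$.} By (b), they share no other. Let $x\in Z$. Then $x$ shares a block with $v$ by (a), and shares a block with $w$ because $d_i(x,w)\le2i-1$. By (c), all three share a block, which must be $Q$. Thus $Z$ is the corresponding set computed in $Q$, and the induction hypothesis applies.
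\item \emph{They share no block, and $v$ is private.} Then $Z$ lies in the block of $v$. Distances within $Z$ are at most $2i-1$, while $d_i(v,w)=2i+1$.
\item \emph{They share no block, and $v$ is not private.} Then $d_i(v,w)=2i$. Since $Z$ meets every column, it contains a private vertex $x$. We have $d_i(x,w)\le2i$, so by (\ref{eq:d}) the unique block of $x$ contains $w$. That block also contains $v$, since $v\approx x$. Hence this case cannot occur.\qedhere
\end{enumerate}
\end{proof}

Turn $P_m$ into a $\sigma$-structure $B(n,r,c)$ as follows. The relation $<$ compares columns, $F$ and $L$ hold in columns $1$ and $n$, and $S$ relates each vertex to all vertices of the next column. The relation $E$ is adjacency, and $(u,x)\preceq(v,w)$ means $d_m(u,x)\le d_m(v,w)$.

\begin{proposition}\label{prop:ramsey}
The structure $B(n,r,c)$ belongs to $\Hc$. For every $c$-coloring of its $r$-element cliques, it contains a copy of $P_0$ in which any two $r$-element cliques with the same set of columns have the same color.
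\end{proposition}

\begin{proof}
The basic axioms are immediate. Lemma~\ref{lem:distance} gives the narrowing axiom and the absence of a clique path. For the second claim, use (d) to choose a block of $P_m$ whose $K_m$-cliques have one color, within it a block whose $K_{m-1}$-cliques have one color, and so on down to a copy of $P_0$.
\end{proof}

\section{The Limits of Indexed Sentences}

The cliques $T_\tau$ each miss one column. If the auxiliary state looks the same on all of them, we can assemble a clique that misses no column and that no indexed sentence of small width can reject. We first deal with integer values. Fix $M\ge0$, and let $\clip(z)$ be the integer in $[-M-1,M+1]$ nearest to $z$.

\begin{lemma}\label{lem:clip}
Let $\Gamma$ be a finite set and $\Delta\colon\Gamma^2\to\mathbb Z$. Say that an integer-valued map $\nu$ \emph{realizes} $\Delta$ on a subset of $\Gamma$ if $\Delta(t,t')=\clip(\nu(t')-\nu(t))$ for all $t,t'$ in that subset. If $\Delta$ can be realized on every subset of at most three elements, then it can be realized on $\Gamma$.
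\end{lemma}

\begin{proof}
The relation $\Delta(t,t')\ge0$ is a total preorder. List $\Gamma$ accordingly as $t_1,t_2,\dots$, and put $\nu(t_1)=0$ and $\nu(t_{j+1})=\nu(t_j)+\Delta(t_j,t_{j+1})$. For $a,b\ge0$ we have $\clip(a+b)=\clip(\clip(a)+\clip(b))$. Applying this to a realization on three elements gives
\[
\Delta(t_i,t_{j+1})=\clip\bigl(\Delta(t_i,t_j)+\Delta(t_j,t_{j+1})\bigr)\qquad(i\le j).
\]
Induction on $j$ now shows that $\Delta(t_i,t_j)=\clip(\nu(t_j)-\nu(t_i))$ for $i\le j$. The remaining pairs follow from $\Delta(t,t')=-\Delta(t',t)$.
\end{proof}

Let $A_n$ be the $\sigma$-structure on $[n]$ with the usual order, in which $1,\dots,n$ is a clique path, all the basic axioms hold, and so all pairs are $\preceq$-equivalent.

\begin{lemma}\label{lem:glue}
Let $\mathcal V\supseteq\sigma$, let $\theta$ be an indexed sentence of width $k$ over $\mathcal V$, and let $n=2k^2+2$. There is a structure $B\in\Hc$ with the following property. For every state $s\in\den\theta$ whose $\sigma$-reduct is $B$, there is a state $s^*\in\den\theta$ such that:
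\begin{enumerate}
\item the $\sigma$-reduct of $s^*$ has $A_n$ as a substructure;
\item every substructure of $s^*$ with at most $k$ processes embeds in $s$;
\item if no auxiliary function or constant has a process as its result, the $\sigma$-reduct of $s^*$ is $A_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=2k^2$, and let $M$ bound the absolute values of the offsets in $\theta$. Regard $1,\dots,n$ as process variables. For $J\subseteq[n]$, let $\Gamma_J$ be the finite set of terms built from the variables in $J$, including the integer term $0$. Each term involves at most $k$ variables.

Given a state with an interpretation of the auxiliary vocabulary, a $J$-clique assigns a process to each variable in $J$, and so evaluates $\Gamma_J$. The \emph{diagram} of the clique records the truth values of all equalities and predicate applications over $\Gamma_J$, and the value $\clip(t'-t)$ for all integer terms $t,t'\in\Gamma_J$. The diagram determines the truth of every indexed predicate over $\Gamma_J$ whose offset is at most $M$ in absolute value. The number $c$ of possible diagrams with $|J|=r$ is finite and does not depend on the state. Take $B=B(n,r,c)$.

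\emph{Uniform diagrams.} Let $s$ be as in the statement, and fix an interpretation of the auxiliary vocabulary that satisfies $\theta$. Color each $r$-element clique by its diagram, and let $T_1,\dots,T_n$ be the cliques of the copy of $P_0$ given by Proposition~\ref{prop:ramsey}. For $|J|\le r$, define $\delta_J$ to be the diagram of the $J$-clique inside $T_\tau$, for any $\tau\notin J$. This does not depend on $\tau$. Indeed, if $\tau$ and $\tau'$ are distinct and outside $J$, then $K=[n]\setminus\{\tau,\tau'\}$ has $r$ elements and contains $J$, and the $K$-cliques of $T_\tau$ and $T_{\tau'}$ have the same diagram. It follows that $\delta_J$ is the restriction of $\delta_{J'}$ whenever $J\subseteq J'$ and $|J'|\le r$.

Any $2k$ terms of $\Gamma_{[n]}$ lie in some $\Gamma_J$ with $|J|\le r$. The diagrams therefore assign a definite truth value to every equality and predicate application over $\Gamma_{[n]}$, and a definite value $\Delta(t,t')$ to every pair of integer terms. Moreover, the values assigned to any $2k$ terms and their subterms are the true values under some assignment in $s$. We refer to this as \emph{local truth}.

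\emph{The new state.} For each sort other than the integers, take as domain the terms of that sort in $\Gamma_{[n]}$, modulo the equalities declared true. Let functions into these sorts act by forming terms, and let predicates hold as declared. By local truth, the declared equalities form an equivalence relation (three terms are involved), which is compatible with the functions (two terms and their subterms) and with the predicates (at most $2k$ terms). So these definitions are sound.

By local truth and Lemma~\ref{lem:clip}, some map $\nu$ realizes $\Delta$ on the integer terms. Translate it so that $\nu(0)=0$, and use it to interpret the integer-valued functions. This is well defined: two applications of a function to equivalent arguments have $\Delta=0$ by local truth, and hence the same value under $\nu$. Let $s^*$ be the resulting state.

\emph{Verification.} An assignment to the variables of $\theta$ is given by at most $k$ terms, which lie in some $\Gamma_J$ with $|J|\le k^2$. Under this assignment all terms of $\theta$ lie in $\Gamma_J$, and each indexed predicate of $\theta$ has the truth value given by $\delta_J$. These are its truth values under an assignment in $s$, where $\theta$ holds. Thus $s^*\in\den\theta$. The same argument proves (2).

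Any four of the processes $1,\dots,n$ are related under $\sigma$ as the corresponding vertices of some $T_\tau$ are. Hence these processes are distinct and induce $A_n$, which proves (1). Under the hypothesis of (3), they are the only terms of the process sort.
\end{proof}

\begin{theorem}\label{thm:main}
The class $\Hc$ is hereditary and first-order definable, but it is not $\den\theta$ for any indexed sentence $\theta$. More strongly, if $\Hc\subseteq\den\theta$, then $\den\theta$ contains a structure with a clique path.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:hered}, Theorem~\ref{thm:fo}, and Lemma~\ref{lem:glue} with $\mathcal V=\sigma$.
\end{proof}

\section{Verifying Safety Properties}

We now turn $\Hc$ into a system. The initial condition must be universal, so it cannot simply be $\varphi$. Instead, the initial state carries tables that justify $\varphi$ provided a certain list of processes is complete. The system checks this list and then searches for a clique path.

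The list is described by a second copy $<',S',F',L'$ of the order symbols. We write $\Reach'$ for the corresponding formula. Write $\varphi=Q_1x_1\dots Q_px_p\,\psi$ with $\psi$ quantifier-free, and let $\varphi_j(x_1,\dots,x_j)$ be $\varphi$ with its first $j$ quantifiers removed. Introduce a $j$-ary predicate $G_j$ for $0\le j\le p$, and a $(j+1)$-ary predicate $H_j$ whenever $Q_{j+1}$ is existential. The \emph{table axioms} are the universal closures of $G_0$, of $G_p(\bar x)\Rightarrow\psi(\bar x)$, and of
\[
\begin{array}{ll}
G_j(\bar x)\Rightarrow G_{j+1}(\bar x,y) & \text{if }Q_{j+1}=\forall,\\[3pt]
G_j(\bar x)\land F'(y)\Rightarrow H_j(\bar x,y) & \text{if }Q_{j+1}=\exists,\\[3pt]
H_j(\bar x,y)\land\neg G_{j+1}(\bar x,y)\Rightarrow\neg L'(y)\land\bigl(S'(y,z)\Rightarrow H_j(\bar x,z)\bigr) & \text{if }Q_{j+1}=\exists.
\end{array}
\]

\begin{proposition}\label{prop:tables}
If the table axioms hold and the primed symbols have a path, then $\varphi$ holds. Conversely, every model of $\varphi$ can be expanded to a model of the table axioms and the primed order axioms that has a primed path.
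\end{proposition}

\begin{proof}
For the first claim, we show by downward induction on $j$ that $G_j(\bar x)$ implies $\varphi_j(\bar x)$. Only the existential case needs an argument. If $G_j(\bar x)$ holds and no $y$ on the path satisfies $G_{j+1}(\bar x,y)$, then $H_j(\bar x,\cdot)$ propagates along the path. At its last element the final axiom fails.

For the converse, let the primed symbols describe a linear order of all the processes, with its successor relation and endpoints. Interpret $G_j$ as $\varphi_j$, and let $H_j(\bar x,y)$ say that $\varphi_{j+1}(\bar x,z)$ holds for some $z$ at or after $y$.
\end{proof}

The system $\mathcal S$ has the symbols above, which never change. It also has unary predicates $\sy{next}$, $\sy{chosen}$ and $\sy{cand}$, the flag $\sy{err}$, and a variable $\sy{phase}\in\{1,2,3\}$ encoded by two Booleans. Initially the primed order axioms and the table axioms hold, $\sy{phase}=1$, $\sy{err}$ is false, $\sy{next}=F'$, $\sy{chosen}$ is empty, and $\sy{cand}$ holds everywhere. The commands, with input $i$, are as follows.
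\[
\begin{array}{c|l|l}
 & \text{Guard} & \text{Updates}\\ \hline
1 & \sy{phase}=1\land\sy{next}(i) & \sy{next}:=\lambda u.\,S'(i,u);\quad \sy{phase}:=\mathit{ITE}(L'(i),2,1)\\
2 & \sy{phase}=2\land\sy{cand}(i) & \sy{chosen}:=\lambda u.\,\sy{chosen}(u)\lor u=i;\\
 & & \sy{cand}:=\lambda u.\,\sy{cand}(u)\land E(i,u)\\
3 & \sy{phase}=2 & \sy{next}:=\lambda u.\,F(u);\quad \sy{phase}:=3\\
4 & \sy{phase}=3\land\sy{next}(i)\land\sy{chosen}(i) & \sy{next}:=\lambda u.\,S(i,u);\quad \sy{err}:=L(i)
\end{array}
\]
Thus the system walks along the list, chooses a clique, and fails if it can walk along a path in that clique.

\begin{theorem}\label{thm:system}
The system $\mathcal S$ has a hereditary inductive invariant that is defined by a first-order sentence with prefix $\forall^*\exists^*\forall^*$. It has no indexed proof.
\end{theorem}

\begin{proof}
Let $\Phi$ be the conjunction of the following statements.
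\begin{enumerate}
\item[(i)] The primed order axioms hold, $\sy{phase}\in\{1,2,3\}$, and $\sy{err}$ is false.
\item[(ii)] $\sy{chosen}$ is a clique, and $E(x,y)$ holds whenever $\sy{chosen}(x)$ and $\sy{cand}(y)$.
\item[(iii)] If $\sy{phase}\ne1$ or $\Reach'(\sy{next},\All)$, then $\varphi$ holds.
\item[(iv)] If $\sy{phase}=3$, then $\neg\Reach(\sy{next},\sy{chosen})$.
\end{enumerate}
The formulas $\Reach$ and $\Reach'$ occur only negatively, so $\Phi$ has the stated prefix. By (i) and (iii), Proposition~\ref{prop:reach} applies wherever they are used. A chain in a substructure is a chain in the whole structure, and $\varphi$ is hereditary. Hence $\Phi$ is hereditary.

The initial states satisfy $\Phi$ by Proposition~\ref{prop:tables}. We check the four commands.
\begin{enumerate}
\item A primed chain starting in the new $\sy{next}$ extends by $i$ to one starting in the old $\sy{next}$. If the phase changes, then $i$ alone is such a chain. In either case $\varphi$ holds, so (iii) is preserved.
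\item Here $\varphi$ holds, so $E$ is symmetric, and (ii) is preserved.
\item By $\varphi$ there is no clique path. So $\sy{chosen}$ contains no path, which establishes (iv).
\item By (iv), $L(i)$ is false, so $\sy{err}$ stays false. A chain in $\sy{chosen}$ starting in the new $\sy{next}$ would extend by $i$ to one starting in the old $\sy{next}$. So (iv) is preserved.
\end{enumerate}
Therefore $\Phi$ is an inductive invariant.

Now suppose $\theta$ is an indexed proof, and take $n$ and $B$ from Lemma~\ref{lem:glue}. By Proposition~\ref{prop:tables}, $B$ expands to an initial state with a primed path. Running command~1 along that path leads to a state $s$ in phase~2, with $\sigma$-reduct $B$, in which $\sy{cand}$ holds everywhere. Since $s$ is reachable, $s\in\den\theta$.

The lemma gives a state $s^*\in\den\theta$ containing the clique path $1,\dots,n$. By part (2) of the lemma, $s^*$ is in phase~2 and $\sy{cand}$ holds everywhere in it. From $s^*$, run command~2 on $1,\dots,n$, then command~3, and then command~4 on $1,\dots,n$. Every guard holds, and the last step sets $\sy{err}$. This is impossible, since $\den\theta$ is an inductive invariant.
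\end{proof}

By Proposition~\ref{prop:project}, no choice of auxiliary state, indexed predicates or quantifier instantiations lets predicate abstraction verify $\mathcal S$. Yet $\mathcal S$ remains safe if processes may vanish at any time, because $\Phi$ is hereditary.

\begin{remark}
The theorem also holds if processes carry a built-in linear order that the invariant may use. Treat the order as one more state predicate. By part (2) of Lemma~\ref{lem:glue}, it is still a linear order in $s^*$.
\end{remark}

\section{Applications}

\subsection{Preservation under Extensions}

The complement of $\Hc$ is first-order definable and closed under extensions. We show that it answers both questions of Rosen and Weinstein.

\begin{corollary}\label{cor:datalog}
There is a first-order class of finite structures, closed under extensions, that is not definable in Datalog with inequality and negated input relations.
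\end{corollary}

\begin{proof}
A program fails to derive its goal exactly when its defined predicates have an interpretation that satisfies all the rules and makes the goal false. This condition has the form $\den\theta$. By Theorem~\ref{thm:main}, no program defines the complement of $\Hc$.
\end{proof}

The logic $\exists L^k_{\infty\omega}$ has $k$ variables, atoms and negated atoms, arbitrary conjunctions and disjunctions, and existential quantifiers. We use the following game between structures $A$ and $B$. A position is a partial map from $A$ to $B$ with at most $k$ elements in its domain, and the first position is empty. In each round, Spoiler restricts the map to fewer than $k$ elements and names an element of $A$ outside the remaining domain. Duplicator then chooses its image. Spoiler wins on reaching a position that is not a partial isomorphism. If Spoiler has no winning strategy, then every sentence of $\exists L^k_{\infty\omega}$ true in $A$ is true in $B$ \cite{KV,RW}.

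\begin{corollary}\label{cor:infinitary}
The complement of $\Hc$ is not definable in $\exists L^k_{\infty\omega}$ for any $k$.
\end{corollary}

\begin{proof}
Suppose it is definable with $k\ge4$ variables, and let $n=2(k+1)^2+2$. Since $A_n\notin\Hc$, Spoiler wins the game from $A_n$ to every $B\in\Hc$.

We describe his strategy by an indexed sentence. For $J\subseteq[n]$ with $|J|\le k$, regard a tuple $\bar x$ indexed by $J$ as a position. Introduce a predicate $W_J(\bar x)$ and an integer-valued function $\rho_J(\bar x)$. For each legal move $\mu=(J',j)$, where $J'\subseteq J$ is the remaining domain and $j$ is the named element, introduce a predicate $M_{J,\mu}(\bar x)$. Let $\theta$ say:
\begin{enumerate}
\item $W_\emptyset$ holds;
\item if $W_J(\bar x)$ holds and $\bar x$ is a partial isomorphism, then some $M_{J,\mu}(\bar x)$ holds;
\item if $M_{J,\mu}(\bar x)$ holds, then for every reply $y$ the resulting position satisfies $W_{J'\cup\{j\}}$, and its value under $\rho_{J'\cup\{j\}}$ is less than $\rho_J(\bar x)$.
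\end{enumerate}
This sentence has width $k+1$. Every $B\in\Hc$ lies in $\den\theta$: let $W$ mark the positions that Spoiler wins, let $\rho$ count the rounds he needs, and let $M$ mark his optimal moves.

By part (3) of Lemma~\ref{lem:glue}, $A_n\in\den\theta$. But then replying to each $j$ with $j$ itself gives an infinite sequence of positions along which $\rho$ strictly decreases. There are only finitely many positions, so this is a contradiction.
\end{proof}

\subsection{When Indexed Predicates Do Suffice}

Finally, we show that neither stratification nor the quantifier prefix can be relaxed in Theorem~\ref{thm:system}.

\begin{proposition}\label{prop:sharp}
Let a system have an inductive invariant defined by a first-order sentence $\Phi$.
\begin{enumerate}
\item If auxiliary functions from tuples of processes to processes are allowed, the system has an indexed proof.
\item If $\Phi$ has prefix $\exists^*\forall^*$, the system has an indexed proof whose only auxiliary symbols are process constants.
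\item If $\Phi$ is hereditary and has prefix $\forall^*\exists^*$, the system has an indexed proof with no auxiliary symbols.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2), let $\theta$ be the Skolem form of $\Phi$. Then $\den\theta$ is the class of models of $\Phi$. For (3), write $\Phi=\forall\bar x\,\exists\bar y\,\psi$ with $\bar x$ nonempty. In a model of $\Phi$, the substructure on the elements of any tuple $\bar x$ is again a model, so the witnesses $\bar y$ can be found among those elements. Hence $\exists\bar y$ can be replaced by a finite disjunction.
\end{proof}

Thus auxiliary functions from processes to processes let universal invariants replace every first-order one. Without them, even the hereditary first-order invariants are out of reach.

\end{document}
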